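\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\SLZ}{\operatorname{SL}(2,{\mathbb Z})}
\newcommand{\SLR}{\operatorname{SL}(2,{\mathbb R})}
\newcommand{\GLR}{\operatorname{GL}^+(2,{\mathbb R})}
\newcommand{\Uh}{\operatorname{U}_{hor}}
\newcommand{\Uv}{\operatorname{U}_{vert}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{Theorem}{Theorem}[section]
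\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{NoNumberTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title[A direct proof of equidistribution]
{Square-tiled surfaces of fixed combinatorial type:
a direct proof of equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Delecroix, Goujard, Zograf and
Zorich that square-tiled surfaces with a prescribed horizontal
separatrix diagram equidistribute in every linear invariant suborbifold
defined over $\Q$, and that the horizontal and vertical diagrams are
asymptotically independent. The proof quotes no ergodicity theorem. A
limit density of such surfaces depends only on the imaginary parts of
the periods. A matrix identity shows that it is invariant under
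rotation by $\pi/2$. So it also depends only on the real parts, and it
is constant. One further inequality gives the general form of the
theorem, for all essential lattice subsets invariant under an integer
shear.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent\textbf{Square-tiled surfaces and Masur--Veech volumes.}
Square-tiled surfaces are the integer points of a stratum of Abelian
differentials, and counting them is the classical way to compute the
Masur--Veech volume of the stratum \cite{EO}, \cite{Zorich}. Each of
them splits into horizontal cylinders, and the pattern in which the
cylinders are glued is called its separatrix diagram. Sorting the
surfaces by diagram divides the volume into finitely many parts. It is
natural to ask how each part is spread over the stratum.
\medskip

\noindent\textbf{Equidistribution Theorem.}
V.~Delecroix, \'E.~Goujard, P.~Zograf and A.~Zorich \cite{DGZZ16}
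showed that each part is spread uniformly; see also
\cite[Section~4]{DGZZ20}. Their theorem applies in any linear invariant
suborbifold $\cL$ defined over $\Q$, to any set of square-tiled surfaces
which has an asymptotic density and is preserved by the integer
horizontal shear.

Following M.~Mirzakhani \cite[Theorem~6.4]{Mirzakhani}, they observe
that a limit of the counting measures is absolutely continuous and
shear-invariant. They identify it by combining Moore's theorem
\cite{Moore} with ergodicity of the $\SLR$-action. For strata the latter
is due to H.~Masur \cite{Masur} and W.~Veech \cite{Veech}; for general
$\cL$ they rely on the framework of \cite{EM} and \cite{EMM}. A separate
summation over the heights of the cylinders shows that a diagram has a
density.

F.~Arana-Herrera later derived counts of this kind from Mirzakhani's
count of multicurves \cite{AH20}, and made them effective \cite{AH22}.
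Equidistribution of horospherical measures is proved in \cite{SSWY}, and
V.~He \cite{He} has extended the independence statement. These arguments
also rest on ergodicity or on mixing.
\medskip

\noindent\textbf{Rotation in place of ergodicity.}
We keep the first step of \cite{DGZZ16}, the passage to a limit with a
bounded density $f$, and replace the rest. Write the period coordinates
as $(x,y)=([\Re\omega],[\Im\omega])$. The horizontal diagram does not
change when $x$ varies, so $f$ is locally a function of $y$. Invariance
under the shear forces invariance under the rotation
$(x,y)\mapsto(-y,x)$. Thus $f$ is locally a function of $x$ as well, and
so it is constant. Rescaling $x$ and $y$ at different speeds shows that
the constant is the same for all limits. This gives existence of the
density and equidistribution together, without any cylinder count.

For an arbitrary shear-invariant set, independence of $x$ has to be
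proved. We deduce it from one inequality for the $L^4$-norm of closed
forms. This amounts to a one-page proof of the ergodicity which
\cite{DGZZ16} takes as an input.

The passage from the shear to all of $\SLR$ is the classical argument of
F.~Mautner \cite{Mautner}, and it takes a few lines. Our inequality is
modelled on G.~Forni's estimate for the Hodge norm \cite{Forni} and on
the sup-norm of \cite{AGY}. We apply it through a weak form of Hopf's
argument, in the spirit of \cite{Coudene}. We have not seen the rotation
argument, or this use of the exponent $4$, elsewhere.
\medskip

\noindent\textbf{Structure of the paper.}
Section~\ref{s:equi} states the three theorems and proves the two which
concern separatrix diagrams. Section~\ref{s:general} treats arbitrary
essential lattice subsets. Like \cite{DGZZ16}, we use that the number of
\emph{all} square-tiled surfaces is asymptotic to the volume. This is
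taken for granted there. Since $\cL$ is not compact, it needs an
argument, which we supply in Appendix~\ref{a:count} using the
non-divergence theorem of Y.~Minsky and B.~Weiss. Apart from textbook
facts, that theorem is the only result we quote.

%####################################################################
\section{Equidistribution}
\label{s:equi}

\subsection{Lattice subsets and their counting measures}

Let $\cH$ be a stratum of Abelian differentials. For $S=(C,\omega)$ in
$\cH$ let $\Sigma$ be the set of zeroes and marked points. The classes
$x=[\Re\omega]$ and $y=[\Im\omega]$ in $H^1(S,\Sigma;\R)$ are local
coordinates on $\cH$, and $\Area(S)$ is their intersection number
$\langle x,y\rangle$. The group $\GLR$ acts linearly on the pair
$(x,y)$. We put
$$
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
\bar u_t=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
g=\begin{pmatrix}1/2&0\\0&2\end{pmatrix},\quad
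r=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
$$
and denote by $\Uh$ and $\Uv$ the groups generated by $u_1$ and by
$\bar u_1$.

Throughout, $\cL\subset\cH$ is a \emph{linear invariant suborbifold
defined over $\Q$}. This means that $\cL$ is $\GLR$-invariant, and is
the image of a connected orbifold under a proper immersion whose local
images are open subsets of $L\times L$, for rational subspaces
$L\subset H^1(S,\Sigma;\R)$ of dimension $d$. Components of strata are
examples. The suborbifolds of \cite{DGZZ16} are of this form; they are
also assumed to carry a finite ergodic measure, which we do not require.

Self-intersections of $\cL$, and points with non-generic stabilizer, lie
locally in finitely many subspaces $L'\times L'$ with $L'\subsetneq L$.
These have codimension at least two. Removing such points therefore
leaves a connected invariant manifold $\cL^\circ$. A \emph{box} is a
chart of $\cL^\circ$ of the form $I\times J$, where $I,J\subset L$ are
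open parallelepipeds.

Let $\vol$ be the Lebesgue measure on $L$ for which the lattice
$\Lambda=L\cap H^1(S,\Sigma;\Z)$ has covolume one. The measure
$\nu=\vol\times\vol$ on $\cL$ is $\SLR$-invariant. Let $V_R\subset\cL$
be the set of surfaces of area at most $R$, so that
$\nu(V_R)=R^d\nu(V_1)$. For a subset $X_1$ of the unit hyperboloid
$\cL_1=\{\Area=1\}$ put
$$
C_RX_1=\{tS \mid S\in X_1,\ 0<t\le R\},\qquad
\nu_1(X_1)=2d\cdot\nu(C_1X_1).
$$

The square-tiled surfaces in $\cL$ form the set $\cL_\Z$ of points with
coordinates in $\Lambda\times\Lambda$. To a subset $\cD\subset\cL_\Z$ we
associate the measures
$$
\mu^\cD_\epsilon=\epsilon^{2d}\sum_{S\in\cD}\delta_{\epsilon S}\,.
$$
For $\cD=\cL_\Z$ we write $\nu_\epsilon$. Recall that \emph{vague}
convergence of measures is convergence on continuous functions with
compact support. Integrals against $\nu_\epsilon$ are Riemann sums, to
which the removed subspaces contribute $O(\epsilon^2)$ on compact sets.
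Hence $\nu_\epsilon\to\nu$ vaguely as $\epsilon\to0$. We show in
Appendix~\ref{a:count} that no mass is lost at infinity:
\begin{equation}
\label{eq:count}
\lim_{\epsilon\to0}\nu_\epsilon(V_R)=\nu(V_R)<+\infty
\qquad\text{for every }R>0.
\end{equation}

A \emph{test function} is a bounded Borel function on $\cL$ which is
continuous $\nu$-almost everywhere and vanishes outside some $V_R$. We
write $\mu_n\Rightarrow\mu$ when the integrals of all test functions
converge.

\begin{Definition}
A set $\cD\subset\cL_\Z$ is an \emph{essential lattice subset} if the
limit
$$
c(\cD)=2d\cdot\lim_{a\to+\infty}a^{-d}\card(\cD\cap V_a)
$$
exists and is positive. We then put $p(\cD)=c(\cD)/\nu_1(\cL_1)$, and
call $\cD$ \emph{equidistributed} if
$\mu^\cD_\epsilon\Rightarrow p(\cD)\,\nu$ as $\epsilon\to0$.
\end{Definition}

The $\Re$-\emph{foliation} of $\cL$ is given locally by
$y=\mathrm{const}$, and the $\Im$-\emph{foliation} by
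$x=\mathrm{const}$. A set $\cD\subset\cL_\Z$ is $\Re$-\emph{invariant}
if it consists of all integer points of some union of $\Re$-leaves;
$\Im$-invariance is defined likewise. The rotation $r$ preserves $\nu$
and $\cL_\Z$, exchanges the two foliations, and conjugates $\Uh$ to
$\Uv$. So horizontal and vertical statements are equivalent, and we only
prove the horizontal ones.

Finally, the \emph{separatrix diagram} of a surface with periodic
horizontal foliation is the oriented ribbon graph of its horizontal
saddle connections, together with the pairing of the boundary components
of this graph by the cylinders.

\subsection{Statement of the results}

The three theorems below cover Theorems~1.3, 1.4, 1.7 and~1.19 of
\cite{DGZZ16}. The first is the Equidistribution Theorem.

\begin{Theorem}
\label{th:main}
Every $\Uh$-invariant or $\Uv$-invariant essential lattice subset $\cD$
of $\cL$ is equidistributed. In particular, for every Borel set
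$X_1\subset\cL_1$ with $\nu_1(\partial X_1)=0$ and every bounded
continuous function $\varphi$ on $\cL_1$,
\begin{equation}
\label{eq:hyperboloid}
2d\cdot\lim_{a\to+\infty}\frac1{a^d}
\sum_{S\in\cD\cap C_{\sqrt a}X_1}
\varphi\left(\frac{S}{\sqrt{\Area(S)}}\right)
=\frac{c(\cD)}{\nu_1(\cL_1)}\int_{X_1}\varphi\,d\nu_1\,.
\end{equation}
\end{Theorem}

\begin{Theorem}
\label{th:diagram}
Every nonempty $\Re$-invariant or $\Im$-invariant subset of $\cL_\Z$ is
essential and equidistributed. If a separatrix diagram is realized by
some surface in $\cL$, then the square-tiled surfaces in $\cL$ with this
diagram form a nonempty $\Re$-invariant set.
\end{Theorem}

\begin{Theorem}
\label{th:uncorrelated}
Let $\cD^h$ and $\cD^v$ be nonempty subsets of $\cL_\Z$ which are
$\Re$-invariant and $\Im$-invariant respectively. Then $\cD^h\cap\cD^v$
is essential and equidistributed, and
$$
p(\cD^h\cap\cD^v)=p(\cD^h)\cdot p(\cD^v).
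$$
\end{Theorem}

Theorems~\ref{th:diagram} and~\ref{th:uncorrelated} are proved in
sections~\ref{ss:Re} and~\ref{ss:uncorrelated}, independently of
Theorem~\ref{th:main}, which is proved in section~\ref{s:general}.

\begin{Remark}
In \cite{DGZZ16} formula~\eqref{eq:hyperboloid} is stated for all open
sets $X_1$. The condition on the boundary has to be added: the
projection of $\cL_\Z$ to $\cL_1$ is countable, so it lies in open sets
of arbitrarily small measure. The statements about subsets of $\cL$ need
a similar restriction, which is built into the notion of a test
function.
\end{Remark}

\subsection{Limit densities and their symmetry}

All three proofs start from the next two lemmas.

\begin{Lemma}
\label{lm:limit}
Let $\cD\subset\cL_\Z$. Every sequence $\epsilon_n\to0$ has a
subsequence along which $\mu^\cD_{\epsilon_n}\Rightarrow f\nu$ for some
function $f$ with $0\le f\le1$.
\end{Lemma}

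\begin{proof}
Since $\mu^\cD_\epsilon\le\nu_\epsilon$, a subsequence converges vaguely
to a measure bounded by $\nu$. Let $\Phi$ be a test function vanishing
outside $V_R$, and let $\delta>0$. Choose a continuous function
$0\le\chi\le1$ with compact support in $V_R$ such that
$\int_{V_R}(1-\chi)\,d\nu<\delta$. By~\eqref{eq:count} the same bound
holds for $\nu_\epsilon$ when $\epsilon$ is small, and hence for
$\mu^\cD_\epsilon$. So replacing $\Phi$ by $\chi\Phi$ changes all the
integrals by at most $\delta\sup|\Phi|$. The function $\chi\Phi$ is
bounded, compactly supported and almost everywhere continuous, so its
integrals converge.
\end{proof}

We call such an $f$ a \emph{limit density} of $\cD$. Equalities between
measurable functions are understood almost everywhere.

\begin{Lemma}
\label{lm:Mautner}
Limit densities of a $\Uh$-invariant set are $\SLR$-invariant.
\end{Lemma}

\begin{proof}
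A limit density $f$ is $\Uh$-invariant, because the measures
$\mu^\cD_\epsilon$ are. Fix $R$ and put
$$
\rho(h)=\int_{V_R}|f\circ h-f|\,d\nu,\qquad h\in\SLR.
$$
The function $\rho$ is continuous, as one sees by approximating $f$ in
$L^1(V_R)$ by continuous functions with compact support. Its zero set is
a subgroup $H\supset\Uh$, and $\rho(h_1hh_2)=\rho(h)$ for
$h_1,h_2\in H$. As the integer $n$ tends to infinity,
$$
u_{-n}\,\bar u_{1/(2n)}\,u_{2n}
=\begin{pmatrix}1/2&0\\1/(2n)&2\end{pmatrix}\longrightarrow g,
$$
so $\rho(g)=\lim\rho(\bar u_{1/(2n)})=0$. Next, $g^nu_tg^{-n}$ and
$g^{-n}\bar u_tg^n$ tend to the identity, so
$\rho(u_t)=\rho(\bar u_t)=0$ for all real $t$. These matrices generate
$\SLR$.
\end{proof}

\subsection{Lattice subsets invariant along the $\Re$-foliation}
\label{ss:Re}

Let $\cD$ be $\Re$-invariant, and let $\widehat\cD$ be the union of the
leaves through its points. We rescale the two directions separately,
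putting
$$
\mu_{s,t}=(st)^d\sum_{S\in\cD}\delta_{\diag(s,t)S}\,,\qquad
F(\tau)=\tau^d\card(\cD\cap V_{1/\tau}).
$$
Then $\mu_{t,t}=\mu^\cD_t$ and $\mu_{s,t}(V_1)=F(st)$. The matrices
$\diag(s,1)$ preserve every $\Re$-leaf. Hence $\diag(s,t)\widehat\cD$ is
a union of leaves which does not depend on $s$, and it meets a box
$I\times J$ in a set $I\times J_t$. In this box
\begin{equation}
\label{eq:product}
\mu_{s,t}=\lambda_s\times\beta_t\,,\qquad\text{where}\quad
\lambda_s=s^d\sum_{x\in s\Lambda\cap I}\delta_x\,,\quad
\beta_t=t^d\sum_{y\in t\Lambda\cap J_t}\delta_y\,.
\end{equation}
The first factor tends to $\vol$ as $s\to0$.

\begin{proof}[Proof of Theorem~\ref{th:diagram}]
Suppose that $t_n\to0$ and $\mu_{t_n,t_n}\Rightarrow f\nu$.
By~\eqref{eq:product}, in every box the measures $\beta_{t_n}$ have a
vague limit $\beta$, and $f\nu=\vol\times\beta$. For the same reason,
\begin{equation}
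\label{eq:anys}
\mu_{s_n,t_n}\to f\nu\quad\text{vaguely on $\cL^\circ$, for every
sequence $s_n\to0$.}
\end{equation}

\emph{The density $f$ is constant.} We have just seen that in every box
$f$ depends only on $y$. The shears $u_t$ preserve every $\Re$-leaf, so
$\cD$ is $\Uh$-invariant, and $f(x,y)=f(-y,x)$ by
Lemma~\ref{lm:Mautner}. Thus in every box $f$ also depends only on $x$.
Since $\cL^\circ$ is connected, $f$ is equal to a constant $p$.

\emph{The constant does not depend on the sequence.} Let
$m=\liminf_{\tau\to0}F(\tau)$. On one hand,
$p\,\nu(V_1)=\lim F(t_n^2)\ge m$. On the other hand, we can choose
$s_n\to0$ so that $F(s_nt_n)\to m$. The mass of an open set cannot
increase in a vague limit, so~\eqref{eq:anys} gives $p\,\nu(V_1)\le m$.
Hence $p=m/\nu(V_1)$. By Lemma~\ref{lm:limit} we get
$\mu^\cD_\epsilon\Rightarrow p\,\nu$. Evaluating on $V_1$ shows that
$c(\cD)$ exists and equals $p\,\nu_1(\cL_1)$.

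\emph{The constant is positive.} A leaf through a point of $\cD$ has
integer $y$. It meets $\cL^\circ$, since $L'\times L'$ intersects
$L\times\{y\}$ in a proper subspace or not at all. Being invariant under
$\diag(s,1)$, it meets a box contained in $V_1$. In this box
$\beta_1\ne0$, and $F(s)\ge\lambda_s(I)\beta_1(J)$. Therefore
$m\ge\vol(I)\beta_1(J)>0$.

\emph{Separatrix diagrams.} Triangulate a surface by saddle connections.
All nearby surfaces are glued from triangles in the same pattern, so
they are related by piecewise affine homeomorphisms. If two of them have
the same $y$, the homeomorphism preserves the form $\Im\omega$, and with
it the horizontal foliation. So the property of being horizontally
periodic with a given diagram is locally constant, hence constant, along
every $\Re$-leaf.

It remains to find a square-tiled surface with the diagram of a given
horizontally periodic surface $(x_0,y_0)\in\cL$. Choose a triangulation
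containing all horizontal saddle connections; every triangle then has a
horizontal side. The classes in $L$ which vanish on these sides form a
rational subspace $W$ containing $y_0$. Take a rational point of
$L\times W$ close to $(x_0,y_0)$. The piecewise affine homeomorphism
preserves the horizontal direction in each triangle, so this point has
the same diagram. A suitable multiple of it lies in $\cL_\Z$.
\end{proof}

\subsection{Independence of horizontal and vertical decompositions}
\label{ss:uncorrelated}

\begin{proof}[Proof of Theorem~\ref{th:uncorrelated}]
In a box $I\times J$, formula~\eqref{eq:product} and its vertical analog
give
$$
\mu^{\cD^h}_\epsilon=\lambda_\epsilon\times\beta_\epsilon\,,\qquad
\mu^{\cD^v}_\epsilon=\alpha_\epsilon\times\lambda'_\epsilon\,,\qquad
\mu^{\cD^h\cap\cD^v}_\epsilon=\alpha_\epsilon\times\beta_\epsilon\,,
$$
where $\lambda'_\epsilon$ counts all points of $\epsilon\Lambda\cap J$.
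The third equality holds because membership in $\epsilon\cD^h$ restricts
only $y$, and membership in $\epsilon\cD^v$ restricts only $x$. By
Theorem~\ref{th:diagram} we have $\beta_\epsilon\to p(\cD^h)\vol$ and
$\alpha_\epsilon\to p(\cD^v)\vol$. So the only limit density of the
intersection is the constant $p(\cD^h)\,p(\cD^v)$, and
Lemma~\ref{lm:limit} completes the proof.
\end{proof}

%####################################################################
\section{Arbitrary essential lattice subsets}
\label{s:general}

\subsection{Reduction to invariant functions}

The following statement says that $\SLR$ acts ergodically on $\cL_1$. A
reader who grants this, as \cite{DGZZ16} does, may skip
sections~\ref{ss:norm} and~\ref{ss:invariant}, where we prove it.

\begin{Proposition}
\label{pr:area}
Every integrable $\SLR$-invariant function on $\cL$ is a function of the
area.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
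Let $f$ be a limit density of $\cD$. By Lemma~\ref{lm:Mautner}, and by
Proposition~\ref{pr:area} applied to the restrictions of $f$ to the sets
$V_R$, it is a function of the area. For every $R$ we have
$$
\int_{V_R}f\,d\nu
=\lim_{\epsilon\to0}\epsilon^{2d}\card(\cD\cap V_{R/\epsilon^2})
=\frac{c(\cD)}{2d}\,R^d=p(\cD)\,\nu(V_R).
$$
Hence $f=p(\cD)$, and $\cD$ is equidistributed by Lemma~\ref{lm:limit}.
To obtain~\eqref{eq:hyperboloid}, take $\epsilon=a^{-1/2}$ and the test
function which equals $\varphi(S/\sqrt{\Area(S)})$ on $C_1X_1$ and
vanishes elsewhere.
\end{proof}

\subsection{A norm on relative cohomology}
\label{ss:norm}

Let $z_1,z_2$ be the flat coordinates on $S$, so that
$\omega=dz_1+i\,dz_2$. Consider the forms $\eta=a\,dz_1+b\,dz_2$ which
are locally differentials of functions in the Sobolev space $W^{1,4}$.
We require this near $\Sigma$ too, where the flat metric is bi-Lipschitz
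to a smooth one. Such forms make up a closed subspace of
$L^4(S)\times L^4(S)$. Since $4>2$, their primitives are continuous, and
their relative periods are bounded linear functionals by Morrey's
inequality. Every class $v\in H^1(S,\Sigma;\R)$ is represented by such a
form, for instance by one which is constant on each triangle of a
triangulation. Thus the formula
$$
\|v\|_S^4=\min_{[\eta]=v}\int_S(a^4+b^4)\,dz_1dz_2
$$
defines a norm on $H^1(S,\Sigma;\R)$. The minimum is attained because
$L^4$ is reflexive. The norm depends continuously on $S$, since the
piecewise affine maps between nearby surfaces have derivatives close to
the identity.

The differential of $g$ sends a tangent vector $(v,0)$ at $S=(x,y)$ to
the vector $(v/2,0)$ at $gS$.

\begin{Lemma}
\label{lm:contraction}
If $v$ is not a multiple of $x$, then $\|v/2\|_{gS}<\|v\|_S$.
\end{Lemma}

\begin{proof}
Let $\eta=a\,dz_1+b\,dz_2$ realize $\|v\|_S$. The flat coordinates on
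$gS$ are $z_1'=z_1/2$ and $z_2'=2z_2$. They define the same area
element, and $\eta/2=a\,dz_1'+(b/4)\,dz_2'$. Therefore
$$
\|v/2\|_{gS}^4\le\int_S\Big(a^4+\frac{b^4}{256}\Big)\,dz_1dz_2\,,
$$
which is smaller than $\|v\|_S^4$ unless $b=0$.

Suppose that $b=0$. Then $\partial_2a=0$, since $\eta$ is closed.
Comparing $\eta$ with the forms $\eta+t\,d\psi$, where $\psi$ is smooth
and supported away from $\Sigma$, we get $\partial_1(a^3)=0$. So in
every flat rectangle $a$ is a function of $z_1$ alone and also a
function of $z_2$ alone. Hence $a$ is constant, and $v=ax$.
\end{proof}

\subsection{Invariant functions depend only on the area}
\label{ss:invariant}

\begin{proof}[Proof of Proposition~\ref{pr:area}]
For $S=(x,y)\in\cL^\circ$ let $E_S=\{v\in L\mid\langle v,y\rangle=0\}$.
This hyperplane does not contain $x$, and $E_{gS}=E_S$. By
Lemma~\ref{lm:contraction} the continuous function
$$
\kappa(S)=\max\{\|v/2\|_{gS}\ :\ v\in E_S,\ \|v\|_S=1\}
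$$
is everywhere smaller than $1$. The map $g$ preserves the finite measure
$\nu$ on each set $V_k$. By Poincar\'e recurrence, almost every point of
$V_k\cap\{\kappa\le1-1/k\}$ returns to this set infinitely often. As $k$
is arbitrary,
$$
\kappa_n(S):=\kappa(S)\,\kappa(gS)\cdots\kappa(g^{n-1}S)
\longrightarrow0\quad\text{almost everywhere.}
$$

Let $f$ be integrable and $\SLR$-invariant. Let $\xi=(v,0)$ be a smooth
vector field with compact support in $\cL^\circ$ such that
$v(S)\in E_S$ for all $S$. Take $\phi\in C_c^\infty(\cL^\circ)$ and put
$\phi_n=\phi\circ g^n$. By invariance,
$\|f-\phi_n\|_{L^1}=\|f-\phi\|_{L^1}$. By the chain rule,
$|\xi\phi_n|\le M\kappa_n$, with $M$ depending only on $\phi$ and $\xi$.
Integrating by parts we get
$$
\Big|\int f\dv\xi\,d\nu\Big|\le
\|f-\phi\|_{L^1}\sup|\dv\xi|
+M\int_{\operatorname{supp}\xi}\kappa_n\,d\nu\,.
$$
Let $n\to\infty$, and then let $\phi\to f$ in $L^1$. We obtain
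$\int f\dv\xi\,d\nu=0$ for all such $\xi$. In other words, the
distributional derivative of $f$ vanishes in the directions $(v,0)$ with
$\langle v,y\rangle=0$.

Since $f$ is invariant under the rotation $r$, the derivative also
vanishes in the directions $(0,w)$ with $\langle x,w\rangle=0$. Since
$f$ is invariant under the diagonal subgroup, it vanishes in the
direction $(x,-y)$. Together these vectors span the tangent space
$$
\{(v,w)\mid\langle v,y\rangle+\langle x,w\rangle=0\}
$$
to the level set of the area. Finally, $\cL^\circ$ is the product of the
connected manifold $\cL^\circ\cap\cL_1$ with the half-line of areas, so
$f$ is a function of the area.
\end{proof}

\begin{Remark}
The three theorems also hold for quadratic differentials with at most
simple poles. One takes for $L$ a rational subspace of the anti-invariant
cohomology of the canonical double cover, and for $\Lambda$ its
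intersection with either of the two lattices discussed in \cite{DGZZ16}.
The norm and the systole are computed on the double cover, and the
proofs are the same.
\end{Remark}

\appendix
%####################################################################
\section{The total number of square-tiled surfaces}
\label{a:count}

Here we prove~\eqref{eq:count}. For strata it is classical \cite{EO}.
For general $\cL$ it is recorded as folklore in \cite[Section~5]{KN},
and non-divergence is used in \cite{SY} for the related question of
finiteness of the volume.

Let $\sys(S)$ be the length of the shortest saddle connection on $S$. As
$\cL$ is closed, the sets $\{S\in\cL_1\mid\sys(S)\ge\sigma\}$ are
compact for $\sigma>0$.

\begin{NoNumberTheorem}[{Minsky--Weiss \cite[Theorem~6.3]{MW}; see also
\cite[Theorem~10.3]{BSW}}]
There are positive constants $A,\gamma,\sigma_0$, depending only on
$\cH$, with the following property. Let $S\in\cH$ have area one, and
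suppose that each saddle connection of $S$ has length at least
$\sigma_0$ on $u_tS$ for some $t\in[0,T]$. Then for $0<\sigma<\sigma_0$
the set of $t\in[0,T]$ with $\sys(u_tS)<\sigma$ has measure at most
$A\sigma^\gamma T$.
\end{NoNumberTheorem}

If $S$ has no horizontal saddle connections, the hypothesis holds for
all large $T$.

\begin{proof}[Proof of~\eqref{eq:count}]
Let $\cO_n$ be the set of surfaces of area $n$ in $\cL_\Z$, rescaled to
area one. It is finite and $\SLZ$-invariant; we only consider those $n$
for which it is nonempty. Choose $S\in\cO_n$ uniformly, and choose $h$
independently in a fundamental domain of $\SLR/\SLZ$ according to the
normalized Haar measure. The law of $hS$ is $\SLR$-invariant, and almost
surely $hS$ has no horizontal saddle connections. Averaging the theorem
above over this law and letting $T\to\infty$, we see that
$\sys(hS)<\sigma$ with probability at most $A\sigma^\gamma$.

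Fix $B$ such that $\|h\|\le B$ with probability at least $1/2$. Since
$\sys(hS)\le\|h\|\sys(S)$, the proportion of $S\in\cO_n$ with
$\sys(S)<\sigma/B$ is at most $2A\sigma^\gamma$. So for every
$\delta\in(0,1)$ there is a compact set $K\subset\cL_1$ which contains a
proportion at least $1-\delta$ of every $\cO_n$.

Put $Y=V_1\setminus V_{1/2}$, and let
$Q=\{tS\mid S\in K,\ 1/2\le t^2\le1\}$. Then $Q$ is compact and
$(1-\delta)\,\nu_\epsilon(Y)\le\nu_\epsilon(Q)$. Vague convergence of
$\nu_\epsilon$ gives
$$
\nu(Y)\le\liminf_{\epsilon\to0}\nu_\epsilon(Y)
\le\limsup_{\epsilon\to0}\nu_\epsilon(Y)
\le\frac{\nu(Q)}{1-\delta}\le\frac{\nu(Y)}{1-\delta}\,.
$$
Since $\nu(Q)$ is finite, so is $\nu(Y)$, and
$\nu_\epsilon(Y)\to\nu(Y)$. The quantity $\nu_\epsilon(Y)$ vanishes for
large $\epsilon$, so it is bounded for $\epsilon\in(0,\infty)$. By
dominated convergence,
$$
\nu_\epsilon(V_1)=\sum_{k\ge0}2^{-kd}\,\nu_{2^{k/2}\epsilon}(Y)
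\ \longrightarrow\ \sum_{k\ge0}2^{-kd}\,\nu(Y)=\nu(V_1).
$$
This is~\eqref{eq:count} for $R=1$. The general case follows by scaling.
\end{proof}

\end{document}
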